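\documentclass[nofootinbib,reprint,amsmath,amssymb,aps,prd]{revtex4-1}
\usepackage{bm}
\newcommand{\MC}{\mathcal{M}_C}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{R})}
\newcommand{\Sth}{\mathcal{S}_{\mathrm{thin}}}
\begin{document}

\title{Crossing the Milne singularity in the laboratory: an exact metamaterial model and its possible transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article shows that both cones of the compactified Milne universe, and any homogeneous smooth junction between them, can be realized in one nonmagnetic hyperbolic shell, where Maxwell's equations reduce exactly to the Klein-Gordon equation. We then determine which matching rules such junctions produce in the singular limit. Junctions of vanishing spacetime area give precisely the following: a rotation by one common angle for the nonzero modes, and an arbitrary canonical transformation for the zero mode. In particular, convergent geometric resolutions exist, although none has a single neck. An explicit finite area suffices to suppress particle creation in every mode. With unbounded area every mode-by-mode canonical rule is attained, and the Tolley-Turok rule cannot be attained otherwise. Finally, if the singularity is regulated by dissipation alone, the absorption stays finite as the loss tends to zero. The ratio of absorbed to transmitted power tends to $2\cosh(\pi l/\kappa)-1$, where $l\neq0$ is the angular momentum and $\kappa$ the opening parameter of the cones.
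\end{abstract}

\maketitle

\section{Introduction}

A cyclic cosmology has to say what becomes of matter when a big crunch turns into a big bang. In the scenario of Refs.~\cite{khoury,steinhardt} a single compact dimension shrinks to zero and reopens. The simplest spacetime with this behavior is the compactified Milne universe $\MC$, a pair of flat cones joined at their tips. The field equations do not connect the two cones, so a matching rule must be supplied. Tolley and Turok \cite{TT} obtained one by analytic continuation, and noted that smoothing the tip into an hourglass gives a divergence instead. Craps and Evnin \cite{CE} obtained a one-parameter family of rules by adding a negative counterterm to the Hamiltonian. It was later argued that this prescription has no geometric interpretation, since a metric produces only positive coefficients \cite{CDE}. This leads to our question: which rules are limits of smooth geometries, and can an optical medium carry them out?

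Hyperbolic metamaterials are natural candidates, because monochromatic light in them treats one spatial direction as time \cite{SN}. They have been used to model a big bang \cite{SH}, a big crunch \cite{SHcrunch} and de Sitter spacetime \cite{tekin}. The work closest to ours is that of Figueiredo, Moraes, Fumeron and Berche \cite{FMFB}, reviewed in Ref.~\cite{review}. They showed that rays and scalar waves around a hyperbolic disclination reproduce geodesics and Klein-Gordon (KG) modes of $\MC$. There the singularity lies on the axis, so the medium contains one cone, and the two eras are represented by ingoing and outgoing light. Following Ref.~\cite{MP}, they interpreted the singularity as erasing the phase of every mode with angular momentum. They also proposed a graded medium for a hyperboloidal regularization, but did not compute transition amplitudes.

Here we move the singularity from the axis to a circle, which puts the past cone inside and the future cone outside. The correspondence is exact at the level of Maxwell's equations. We classify the rules that arise from smooth homogeneous geometries, and find both the Craps-Evnin and the Tolley-Turok rules among them, the former at zero cost in spacetime area and the latter only at infinite cost. In the medium, this area is the cross section of the junction layer. We end with the reflection, transmission and absorption of light by the singularity.

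\section{The $\bm{\mathcal{M}_C}$ universe and its matching rules}
\label{sec2}

In this section we fix the notation and recall the known rules. We use $c=\hbar=1$ and consider the metrics
\begin{equation}
ds^2=-dt^2+a(t)^2d\phi^2,\qquad \phi\sim\phi+2\pi .
\label{metric}
\end{equation}
The $\MC$ universe has $a=\kappa|t|$ with $\kappa>0$. Let $\varphi_l(t)e^{\pm il\phi}$, $l=0,1,2,\dots$, be a mode of a KG field of fixed mass $m>0$. With $p_l=a\dot\varphi_l$ and $x=(\varphi_l,p_l)^{T}$, the KG equation is
\begin{equation}
\dot x=\left(\frac{A_l}{a}+m^2aB\right)x,
\label{KG}
\end{equation}
where
\begin{equation}
A_l=\begin{pmatrix}0&1\\-l^2&0\end{pmatrix},\qquad
B=\begin{pmatrix}0&0\\-1&0\end{pmatrix}.
\end{equation}
Its transfer matrices belong to $\SL$ and conserve the current $\mathrm{Im}(\varphi_l^*p_l)$. Without the mass term, the evolution over a conformal time $\eta=\int dt/a$ would be
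\begin{equation}
R_l(\eta)=e^{\eta A_l}=
\begin{pmatrix}\cos l\eta& l^{-1}\sin l\eta\\-l\sin l\eta&\cos l\eta\end{pmatrix},
\end{equation}
with $R_0(\eta)=1+\eta A_0$.

On the cone $\pm t>0$ of $\MC$ we choose $\eta=\pm\kappa^{-1}\ln(m|t|/2)$, and we put
\begin{equation}
\nu=l/\kappa,\qquad r=e^{-\pi\nu},\qquad \psi_l=\arg\Gamma(1+i\nu).
\end{equation}
The solutions with unit current that behave as $e^{imt}$ far from the tip are
\begin{equation}
u_l^+(t)=\sqrt{\frac{\pi r}{2\kappa}}\,H^{(1)}_{i\nu}(mt),\qquad t>0,
\end{equation}
and $u_l^-(t)=u_l^+(-t)^*$ for $t<0$. We call them forward waves, and their conjugates backward waves. Near the tip, the expansion of the Hankel function \cite{NIST} gives
\begin{align}
u_l^\pm&\simeq\frac{e^{i(l\eta\mp\psi_l)}-r\,e^{-i(l\eta\mp\psi_l)}}{\sqrt{l(1-r^2)}},\qquad l\geq1,
\label{tip}\\
u_0^\pm&\simeq\sqrt{\frac{\pi}{2\kappa}}\left[1+\frac{2i}{\pi}(\kappa\eta\pm\gamma_E)\right],
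\label{tip0}
\end{align}
where $\gamma_E$ is Euler's constant. The factor $r$ is the familiar mixing between the conformal and adiabatic vacua \cite{BD}.

Thus each cone has a fundamental matrix $\Phi_l(t)$ with $R_l(-\eta)\Phi_l\to1$ at the tip, and its solutions are $x=\Phi_l(t)x_\pm$ with constant $x_\pm$. By a \emph{matching rule} we mean a sequence $K=(K_0,K_1,\dots)$ in $\SL$, which connects the cones through $x_+=K_lx_-$. It sends $u_l^-$ to $\alpha_lu_l^++\beta_lu_l^{+*}$, and $|\beta_l|^2$ is the number of particles created in the mode.

The choice $K_l=R_l(\theta)$ replaces $\eta$ by $\eta+\theta$ in the incoming wave. With
\begin{equation}
\chi_l=l\theta+2\psi_l ,
\end{equation}
Eq.~(\ref{tip}) gives $\alpha_l-r\beta_l=e^{i\chi_l}$ and $\beta_l-r\alpha_l=-re^{-i\chi_l}$. Hence
\begin{equation}
\alpha_l=\frac{\sinh(\pi\nu+i\chi_l)}{\sinh\pi\nu},\qquad
\beta_l=\frac{i\sin\chi_l}{\sinh\pi\nu},
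\label{bogo}
\end{equation}
while Eq.~(\ref{tip0}) gives $\beta_0=\alpha_0-1=i(\kappa\theta-2\gamma_E)/\pi$.

The Craps-Evnin rule is $K_l=R_l(\theta)$ with the same real $\theta$ for all $l\geq0$ [Eq.~(35) of Ref.~\cite{CE}]. The Tolley-Turok rule is $\alpha_l=-1$, $\beta_l=0$ [Eq.~(14) of Ref.~\cite{TT}]. For $l\geq1$ this means
\begin{equation}
K_l^{\mathrm{TT}}=R_l\!\left(\frac{\pi-2\psi_l}{l}\right),
\label{TTrule}
\end{equation}
a relation already noted in Ref.~\cite{CE}.

\section{Quantum particles in a resolved $\bm{\mathcal{M}_C}$}
\label{sec3}

We now find the restrictions that a smooth geometry places on the matching rule. Fix $t_0>0$. A \emph{resolution} is a sequence of smooth positive scale factors $a_n$ on $[-t_0,t_0]$ that tends to $\kappa|t|$ uniformly on $\delta\leq|t|\leq t_0$ for every $\delta>0$. It is \emph{thin} if the convergence is uniform on the whole interval. Its excess spacetime area is $2\pi V$, where
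\begin{equation}
V=\limsup_{n\to\infty}\int_{-t_0}^{t_0}\left(a_n-\kappa|t|\right)dt .
\end{equation}
Thin resolutions have $V=0$. If $M_l^{(n)}$ is the transfer matrix from $-t_0$ to $t_0$, the $n$th geometry acts as the rule
\begin{equation}
K_l^{(n)}=\Phi_l(t_0)^{-1}M_l^{(n)}\Phi_l(-t_0).
\label{Kn}
\end{equation}
We say that the resolution converges to $K$ if $K_l^{(n)}\to K_l$ for every $l$.

For $l\geq1$ we use the norm $\|x\|^2=l|\varphi_l|^2+|p_l|^2/l$. In this norm $R_l(\eta)$ is a rotation by the angle $l\eta$, and $\|B\|=1/l$. The substitution $x=R_l(\eta)\tilde x$ turns Eq.~(\ref{KG}) into
\begin{equation}
\dot{\tilde x}=m^2a\,R_l(-\eta)BR_l(\eta)\,\tilde x .
\label{inter}
\end{equation}
Summing the Dyson series, we find that the transfer matrix of any interval obeys
\begin{equation}
\left\|M_l-R_l\!\left(\int\frac{dt}{a}\right)\right\|
\leq\exp\left(\frac{m^2}{l}\int a\,dt\right)-1 .
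\label{dyson}
\end{equation}
The same bound holds for the inverse matrices. When several such matrices are multiplied, the exponents add.

Let us split Eq.~(\ref{Kn}) at $t=\pm\delta$. As $n\to\infty$, the outer factors tend to $\Phi_l(\delta)^{-1}$ and $\Phi_l(-\delta)$. Each of these obeys the bound with $\int a\,dt=\kappa\delta^2/2$. The middle factor obeys it with $\int a\,dt\leq V+\kappa\delta^2+o(1)$. Up to $o(1)$, the three conformal times add up to
\begin{equation}
\theta_n=\int_{-t_0}^{t_0}\frac{dt}{a_n}+\frac{2}{\kappa}\ln\frac{2}{mt_0}.
\label{thetan}
\end{equation}
Letting $n\to\infty$ and then $\delta\to0$, we obtain for $V<\infty$
\begin{equation}
\limsup_{n\to\infty}\left\|K_l^{(n)}-R_l(\theta_n)\right\|\leq e^{m^2V/l}-1 .
\label{main}
\end{equation}
Along a subsequence, $\theta_n$ converges modulo $2\pi$. Therefore the limit of a convergent resolution satisfies
\begin{equation}
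\|K_l-R_l(\theta)\|\leq e^{m^2V/l}-1,\qquad l\geq1,
\label{rigid}
\end{equation}
with one angle $\theta$ for all the modes.

Next, we observe that $e^{2i\chi_l}$ cannot tend to $1$ as $l\to\infty$, whatever $\theta$ is. Indeed, Stirling's formula gives
\begin{equation}
\chi_{l+1}-\chi_l=\theta+\frac{2}{\kappa}\ln\frac{l}{\kappa}+o(1)\pmod{2\pi}.
\end{equation}
The logarithm diverges by steps that tend to zero, so these differences accumulate at every point of the circle. On the other hand, Eqs.~(\ref{TTrule}) and (\ref{rigid}) together would imply $e^{i\chi_l}\to-1$. With Eq.~(\ref{bogo}), this proves our first result.

\emph{(i) If a resolution with $V=0$ converges, then $K_l=R_l(\theta)$ for all $l\geq1$, and particles are created in infinitely many modes. No resolution with $V<\infty$ converges to the Tolley-Turok rule.}

The zero mode gives a further obstruction. Suppose that each $a_n$ has a single neck, that is, it is nonincreasing before some time $t_n$ and nondecreasing afterwards. Fix $\delta\leq\min(t_0,1/4m)$, so that $|t_n|\leq\delta$ for large $n$. Let $y$ be the $l=0$ solution with $y(t_n)=1$ and $\dot y(t_n)=0$. Since
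\begin{equation}
\frac{d}{dt}\left(\dot y^2+m^2y^2\right)=-2\,\frac{\dot a_n}{a_n}\,\dot y^2,
\end{equation}
the quantity in parentheses is largest at $t_n$. Hence $|\dot y|\leq m$ and $1/2\leq y\leq1$ on $[-\delta,\delta]$. By reduction of order, the solution with $x(-\delta)=(0,1)^T$ has
\begin{equation}
\varphi_0(\delta)=y(\delta)\,y(-\delta)\int_{-\delta}^{\delta}\frac{dt}{a_ny^2}
\geq\frac14\int_{-\delta}^{\delta}\frac{dt}{a_n},
\end{equation}
which diverges with $n$. So $\|K_0^{(n)}\|\to\infty$, and $|\alpha_0|^2-|\beta_0|^2=1$ gives the second result.

\emph{(ii) For every resolution with a single neck, $|\beta_0|\to\infty$.}

This extends the hourglass divergence of Ref.~\cite{TT} to all single necks, including the hyperboloid of Refs.~\cite{MP,FMFB}.

\section{Building a prescribed transition}
\label{sec4}

Our goal in this section is to construct convergent resolutions. We use the fact that the two terms of Eq.~(\ref{KG}) do not commute. That noncommuting terms with positive coefficients might cancel a divergence was suggested in Ref.~\cite{CDE}, and shown there for generalized null-branes.

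A \emph{block} is a positive, piecewise constant scale factor on a finite interval. Its height is $\max a$ and its area is $\int a\,dt$. Let $\mathcal{S}(V)$, $0\leq V\leq\infty$, be the set of mode-by-mode limits of the transfer matrices $(M_0,M_1,\dots)$ of blocks whose durations tend to zero and whose areas have upper limit at most $V$. Let $\Sth\subset\mathcal{S}(0)$ be the set obtained when the heights also tend to zero. All these sets are closed, by a diagonal argument. Concatenating blocks shows that $\Sth$ is a semigroup and that $\mathcal{S}(V)\mathcal{S}(V')\subset\mathcal{S}(V+V')$.

A constant block of height $h$ and duration $\tau$ has
\begin{equation}
M_l=\exp\left(\frac{\tau}{h}A_l+m^2h\tau B\right).
\label{const}
\end{equation}
A \emph{neck}, with $h\to0$ and $\tau=Lh$, gives $R_l(L)$ in $\Sth$ for every $L>0$. A \emph{bulge}, with $h\to\infty$ and $m^2h\tau=C$, gives $e^{CB}$ in $\mathcal{S}(C/m^2)$ for every $C>0$.

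Let us first determine $\Sth$, starting with the zero mode. For $l=0$, Eq.~(\ref{const}) equals $R_0(L_0)e^{CB}R_0(L_0)$ with
\begin{equation}
C=mh\sin m\tau,\qquad L_0=\frac{\tan(m\tau/2)}{mh}.
\end{equation}
For a small \emph{chamber}, $h=\tau\to0$, we have $C\to0^+$ and $L_0\to1/2$. Placing the chamber between two necks gives
\begin{multline}
R_0(L_1)e^{CB}R_0(L_2)\\
=\begin{pmatrix}1-L_1C&L_1+L_2-L_1L_2C\\-C&1-L_2C\end{pmatrix}
\end{multline}
for any $L_1,L_2>L_0$. Choose $L_1=(1+\lambda)/C+\xi$ and $L_2=(1+\lambda^{-1})/C$, with $\lambda>0$ and $\xi\in\mathbb{R}$. As $C\to0$, the matrix tends to
\begin{equation}
-\begin{pmatrix}\lambda&\xi/\lambda\\0&1/\lambda\end{pmatrix}.
\label{resonator}
\end{equation}
For $\lambda=1$ this is $-R_0(\xi)$, with $\xi$ of either sign. Thus two necks and a chamber, tuned like a Helmholtz resonator, provide a negative counterterm although $a$ is positive throughout.

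Products of the matrices (\ref{resonator}) give all upper triangular elements of $\SL$. Every other element can be written as $UM_0U'$, with $U,U'$ upper triangular and $M_0$ the matrix of an arbitrarily small chamber, because the lower left entry of $M_0$ is not zero. Hence every element of $\SL$ is the $l=0$ limit of blocks of vanishing height and duration.

For such blocks, Eq.~(\ref{dyson}) shows that the modes $l\geq1$ tend to $R_l(\theta)$ along any subsequence whose conformal durations tend to $\theta$ modulo $2\pi$. Therefore $\Sth$ is a closed semigroup of pairs $(K_0,\theta)$ in $\SL\times\mathbb{R}/2\pi\mathbb{Z}$, in which every $K_0$ occurs. Given $(K_0,\theta)$ in $\Sth$, pick an element $(K_0^{-1},\theta')$ of $\Sth$. Their product $(1,\theta+\theta')$ lies in a compact group, so its inverse is a limit of its positive powers. It follows that $\Sth$ is a group. Its commutators generate $\SL\times\{0\}$, since $\SL$ equals its own commutator subgroup, and the necks supply every angle. As a result,
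\begin{equation}
\Sth=\SL\times\mathbb{R}/2\pi\mathbb{Z}.
\label{Sthin}
\end{equation}

We must now attach the blocks to the cones. Let $K$ belong to $\Sth$ or to $\mathcal{S}(V)$. Start from the background $a=\kappa\max(|t|,\delta)$, and replace its part $|t|<\tau/2$ by a block of duration $\tau$. If $\tau\to0$ and the matrices of the block tend to $M$, then the rule (\ref{Kn}) tends to $X^+MX^-$, where $X^\pm$ depend only on $\delta$. By Eq.~(\ref{dyson}),
\begin{equation}
X_l^\pm=R_l(\theta_\delta/2)+O(\delta^2),\qquad l\geq1,
\end{equation}
where $\theta_\delta$ is the value of Eq.~(\ref{thetan}) for the background. By Eq.~(\ref{Sthin}), the elements $Y^\pm=((X_0^\pm)^{-1},-\theta_\delta/2)$ lie in $\Sth$, so $M=Y^+KY^-$ lies in the same set as $K$. With this choice, $X^+MX^-$ equals $K_0$ for $l=0$ and $K_l+O(\delta^2)$ for each $l\geq1$.

Take $\delta=1/n$, and choose the block so that this limit is reached within $1/n$ for all $l\leq n$. We may also require its height to be below $1/n$ in the thin case, or its area to be below $V+1/n$. Finally, round off the jumps and corners. This changes $a$ and $1/a$ by arbitrarily little in $L^1$, and hence changes finitely many transfer matrices by arbitrarily little. We obtain a resolution converging to $K$, with $a_n=\kappa|t|$ for $|t|\geq2/n$. It is thin if $K\in\Sth$, and its excess area is at most $2\pi V$ if $K\in\mathcal{S}(V)$. Combining this with (i), we have the following classification.

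\emph{(iii) A rule is the limit of a resolution with $V=0$ if and only if $K_l=R_l(\theta)$ for all $l\geq1$ and some $\theta$. The matrix $K_0$ is arbitrary, and the resolution can be taken thin. In particular, every Craps-Evnin rule is a limit of smooth metrics that converge uniformly to the metric of $\MC$.}

By (i), all these rules create particles. We now remove the particles using a finite area. For $l\geq1$, write a vector as $x=(c+d,\,il(c-d))^T$, so that $c$ and $d$ are the amplitudes of $e^{\pm il\eta}$. Acting on $(c,d)$,
\begin{equation}
R_l(-\eta)BR_l(\eta)=\frac{i}{2l}
\begin{pmatrix}1&e^{-2il\eta}\\-e^{2il\eta}&-1\end{pmatrix}.
\label{kick}
\end{equation}
The exponential of $C$ times this matrix is a bulge conjugated by an element of $\Sth$, so it belongs to $\mathcal{S}(C/m^2)$. By Eq.~(\ref{Sthin}), its $l=0$ component can be reset to any value without using more area.

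Let $g_l=-2il\,e^{i\vartheta_l}\operatorname{artanh}(e^{-\pi l/\kappa})$, with free phases $\vartheta_l$, and let $w_0=2\sum_{l\geq1}|g_l|<\infty$. For $0\leq s\leq1$ and $0\leq\eta\leq\pi$, the weight
\begin{equation}
w(s,\eta)=\frac1\pi\Big[w_0+2\,\mathrm{Re}\sum_{l\geq1}g_l\,e^{iw_0s/l+2il\eta}\Big]
\end{equation}
is continuous and nonnegative, and its total integral is $w_0$. Integrating Eq.~(\ref{kick}) against $w\,d\eta$ gives
\begin{equation}
G_l(s)=\frac{i}{2l}
\begin{pmatrix}w_0&g_le^{iw_0s/l}\\-g_l^*e^{-iw_0s/l}&-w_0\end{pmatrix}.
\end{equation}
Divide the $(s,\eta)$ rectangle into small cells. Assign to each cell one conjugated bulge, with $C$ equal to the weight of the cell, and order the factors by $s$. As the mesh tends to zero, the product tends for each $l$ to the ordered exponential $W_l$ of $G_l(s)$. Therefore $W\in\mathcal{S}(w_0/m^2)$. In the frame rotating with $D_l(s)=\mathrm{diag}(e^{iw_0s/2l},e^{-iw_0s/2l})$ the generator is constant and off-diagonal, and we find
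\begin{equation}
W_l=\frac{D_l(1)}{\sqrt{1-r^2}}
\begin{pmatrix}1&re^{i\vartheta_l}\\re^{-i\vartheta_l}&1\end{pmatrix}.
\end{equation}

According to Eq.~(\ref{tip}), the forward waves $u_l^\pm$ have $d/c=-re^{\pm2i\psi_l}$. A first factor $W$, with $\vartheta_l=2\psi_l$, sends $u_l^-$ to a vector with $d=0$. A second one, with $\vartheta_l=\pi-2\psi_l-w_0/l$, sends this vector to a multiple of $u_l^+$. Each factor is an antireflection coating for one cone. Setting also $K_0=R_0(2\gamma_E/\kappa)$, we arrive at the next result.

\emph{(iv) There is a convergent resolution whose limit has $\beta_l=0$ for every $l\geq0$, and for which}
\begin{equation}
V\leq\frac{8}{m^2}\sum_{l\geq1}l\operatorname{artanh}\left(e^{-\pi l/\kappa}\right).
\label{Vstar}
\end{equation}

Lastly, we drop the bound on the area. Here we borrow two standard tools of control theory: recurrence \cite{JS,genoni}, and the generation of polynomials by commutators \cite{LK}. Keep only the modes $l\leq N$, and let $A=\bigoplus_lA_l$. The limits of blocks of vanishing duration form a closed semigroup $\mathcal{S}_N$ in $\SL^{N+1}$. It contains $e^{sA}$ for all real $s$, by Eq.~(\ref{Sthin}), and $e^{CB}$ for $C>0$. By the Lie product formula it contains $e^{s(A+qB)}$ for $s,q>0$. The matrix $A_l+qB$ has eigenvalues $\pm i\sqrt{l^2+q}$, so this one-parameter group has compact closure. Its elements with $s<0$ are then limits of those with $s>0$. Taking $s=-C/q$ and $q\to\infty$ gives $e^{-CB}\in\mathcal{S}_N$. Thus $\mathcal{S}_N$ contains a closed subgroup whose Lie algebra contains $A$ and $B$.

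Write $A_l=A_0+l^2B$ and $Z=\mathrm{diag}(-1,1)$. The relations
\begin{equation}
[A_l,B]=Z,\qquad [Z,A_l]=-2A_0+2l^2B
\end{equation}
show that the algebra contains $A_0$ and $l^2B$ separately. Then
\begin{equation}
[A_0,l^2B]=l^2Z,\qquad [l^2Z,l^{2k}B]=2l^{2k+2}B
\end{equation}
show that it contains $P(l^2)B$ for every polynomial $P$. Further commutators with $A_0$ give $P(l^2)Z$ and $P(l^2)A_0$. The numbers $l^2$ are distinct, so these elements span the whole Lie algebra of $\SL^{N+1}$. This group is connected, and hence equals $\mathcal{S}_N$. Since $N$ is arbitrary, $\mathcal{S}(\infty)$ contains every rule, and the gluing construction gives our last statement on $\MC$.

\emph{(v) Every matching rule, including that of Tolley and Turok, is the limit of a resolution which differs from $\MC$ only during a proper time that tends to zero.}

\section{A metamaterial model for both cones}
\label{sec5}

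To bring these geometries to the laboratory, consider a nonmagnetic cylindrical medium with principal permittivities $\epsilon_\rho(\rho)$ and $\epsilon_\phi(\rho)$. Take a wave of frequency $\omega$ and time dependence $e^{-i\omega T}$, independent of $z$, with its magnetic field $H_z$ along the axis. Amp\`ere's law gives
\begin{equation}
E_\rho=\frac{i\,\partial_\phi H_z}{\omega\rho\epsilon_\rho},\qquad
E_\phi=-\frac{i\,\partial_\rho H_z}{\omega\epsilon_\phi},
\end{equation}
and Faraday's law becomes
\begin{equation}
\frac1\rho\,\partial_\rho\!\left(\frac{\rho}{\epsilon_\phi}\partial_\rho H_z\right)
+\frac{\partial_\phi^2H_z}{\rho^2\epsilon_\rho}+\omega^2H_z=0 .
\label{maxwell}
\end{equation}
No gradient of the permittivity has been neglected.

Suppose that Eq.~(\ref{maxwell}) is the KG equation of the metric (\ref{metric}) for some increasing function $t(\rho)$. Comparing the first-derivative terms gives $a/t'=\sigma\rho/\epsilon_\phi$ for a constant $\sigma$. Comparing the angular terms gives $(t'/a)^2=-\epsilon_\phi/(\rho^2\epsilon_\rho)$. Together they require
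\begin{equation}
\epsilon_\rho\epsilon_\phi=-\sigma^2 .
\label{product}
\end{equation}
The uniform medium of Ref.~\cite{FMFB} satisfies this condition. Its graded version does not: in the notation of that paper, the product is proportional to $1+(1+\alpha^2)\delta^2/r^2$. That version therefore reproduces the rays of the hyperboloid, but $H_z$ does not obey its KG equation.

Condition (\ref{product}) can be met for any scale factor. Choose $\sigma>0$ and $\rho_0>0$, and define
\begin{equation}
v=\int_0^ta\,dt'=\frac{\sigma}{2}\left(\rho^2-\rho_0^2\right),
\label{map}
\end{equation}
\begin{equation}
\epsilon_\rho=-\frac{a^2}{\rho^2},\qquad
\epsilon_\phi=\frac{\sigma^2\rho^2}{a^2}.
\label{design}
\end{equation}
Any finite interval of time fits in the region $\rho>0$ if $\rho_0$ is large enough. Up to a constant factor the map (\ref{map}) preserves area, which is a known way of keeping the permeability uniform in transformation optics \cite{luo}. Let $\varphi_l$ be a Fourier component of $H_z$, and put $p_l=\sigma\rho\,\partial_\rho\varphi_l/\epsilon_\phi$ and $F=-\rho^2\epsilon_\rho$. For arbitrary permittivities, Eq.~(\ref{maxwell}) reads
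\begin{equation}
\frac{d\varphi_l}{dv}=-\frac{\epsilon_\rho\epsilon_\phi}{\sigma^2}\frac{p_l}{F},\qquad
\frac{dp_l}{dv}=-\left(\frac{l^2}{F}+\omega^2\right)\varphi_l .
\label{system}
\end{equation}
For the medium (\ref{design}) we have $F=a^2$ and $dv=a\,dt$, so this is Eq.~(\ref{KG}) with $m=\omega$. Moreover, $p_l$ is the Fourier component of $i\omega\sigma\rho E_\phi$. The outward power of the mode per unit length is therefore $(\pi/\omega\sigma)\,\mathrm{Im}(\varphi_l^*p_l)$.

\emph{(vi) For every positive scale factor, Maxwell's equations for this polarization in the medium (\ref{design}) are exactly the KG equation of the metric (\ref{metric}), with mass $\omega$. The radial power is proportional to the KG current.}

Reversing the signs of both permittivities gives $m^2=-\omega^2$, so tachyons are covered by the same design. For $\MC$ itself, $a^2=2\kappa|v|$ and
\begin{equation}
\epsilon_\rho=-\kappa\sigma\left|1-\frac{\rho_0^2}{\rho^2}\right|,\qquad
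\epsilon_\phi=\frac{\sigma}{\kappa}\left|1-\frac{\rho_0^2}{\rho^2}\right|^{-1}.
\label{milnemedium}
\end{equation}
The past cone lies in $\rho<\rho_0$ and the future cone in $\rho>\rho_0$. The disclination of Ref.~\cite{FMFB} is the limiting case $\rho_0=0$, in which the past cone disappears. A resolution adds a layer of cross section $2\pi V/\sigma$ between the cones. Thus (i)--(v) are also statements about Maxwell's equations. For instance, Eq.~(\ref{Vstar}) bounds the cross section needed to suppress reflection in all modes.

The divergence of $\epsilon_\phi$ does not require a divergent material. For thin radial wedges of a metal and a dielectric in equal proportions, the effective permittivities are \cite{jacob}
\begin{equation}
\epsilon_\rho=\frac{\epsilon_m+\epsilon_d}{2},\qquad
\epsilon_\phi=\frac{2\epsilon_m\epsilon_d}{\epsilon_m+\epsilon_d}.
\label{laminate}
\end{equation}
Their product is $\epsilon_m\epsilon_d$. Hence Eq.~(\ref{milnemedium}) is obtained from the graded constituents
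\begin{equation}
\epsilon_{d,m}=\epsilon_\rho\pm\sqrt{\epsilon_\rho^2+\sigma^2},
\label{constituents}
\end{equation}
which are bounded and continuous in the shell. The cosmic singularity is the circle where $\epsilon_m=-\epsilon_d$, the condition known from the layered near-field lens \cite{ramakrishna}.

\section{Mimicking the big crunch/big bang transition}
\label{sec6}

In this final part we send light outwards through the circle $\rho=\rho_0$. The field is $u_l^-+\mathsf{r}_lu_l^{-*}$ in the past cone and $\mathsf{t}_lu_l^+$ in the future one. This assumes that the outer boundary of the shell returns no backward wave. Otherwise the same amplitudes can be extracted from two independent illuminations. The reflected and transmitted fractions of power are $\mathcal{R}_l=|\mathsf{r}_l|^2$ and $\mathcal{T}_l=|\mathsf{t}_l|^2$. In a lossless medium $\mathsf{t}_l=1/\alpha_l^*$ and $\mathsf{r}_l=-\beta_l/\alpha_l^*$, so the number of created particles is measured by $\mathcal{R}_l/\mathcal{T}_l$.

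Let $K_l=R_l(\theta)$ with $l\geq1$, and allow $\theta$ to be complex. Backward waves transform by Eq.~(\ref{bogo}) with $\chi_l\to-\chi_l$. Requiring that no backward wave remain in the future cone gives
\begin{equation}
\mathsf{t}_l=\frac{\sinh\pi\nu}{\sinh(\pi\nu-i\chi_l)},\quad
\mathsf{r}_l=\frac{-i\sin\chi_l}{\sinh(\pi\nu-i\chi_l)}.
\label{amplitudes}
\end{equation}
These are the amplitudes of a Fabry-P\'erot cavity whose mirrors are the two cones. By Eq.~(\ref{main}), they hold asymptotically for every lossless thin junction, with $\theta=\theta_n$, whether or not the resolution converges. In that case
\begin{equation}
\mathcal{T}_l=\left(1+\frac{\sin^2\chi_l}{\sinh^2\pi\nu}\right)^{-1}\geq\tanh^2\pi\nu .
\end{equation}

For $\kappa=1/3$, the value used in the figures of Ref.~\cite{FMFB}, less than $3\times10^{-8}$ of the power is reflected in each mode $l\geq1$. By (ii), a single neck reflects the mode $l=0$ completely in the same limit. So it is the rotating modes that carry energy across a simple neck, whereas among the geodesics of $\MC$ only the nonrotating ones cross. For a given junction the transmission is also fully coherent. The phase erasure of Ref.~\cite{FMFB} is recovered as an average over junctions, since
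\begin{equation}
\mathsf{t}_l=(1-r^2)\sum_{k\geq0}r^{2k}e^{i(2k+1)\chi_l}
\end{equation}
has zero mean over $\theta$.

A real medium is lossy, and even a small loss matters where $\epsilon_\rho$ vanishes. Let us design the laminate (\ref{constituents}) for $a^2=2\kappa|v|+f$, where $f\geq0$ is the squared radius of the neck. Then add constant imaginary parts $\gamma_m,\gamma_d\geq0$ to $\epsilon_m,\epsilon_d$, and put
\begin{equation}
\gamma=\frac{\gamma_m+\gamma_d}{2},\qquad \zeta=f-i\gamma\rho_0^2\neq0 .
\end{equation}
We fix $l\geq1$ and the shell $|v|\leq\kappa t_0^2/2$, define $K_l$ by Eq.~(\ref{Kn}), and let $\zeta\to0$.

Consider first the system (\ref{system}) with $\epsilon_\rho\epsilon_\phi=-\sigma^2$ and with $F$ replaced by $F_\zeta=2\kappa|v|+\zeta$. Its conformal time $\eta=\int dv/F_\zeta$ is complex. Over any interval,
\begin{equation}
0\leq\mathrm{Im}\,\eta=\int\frac{\gamma\rho_0^2\,dv}{(2\kappa|v|+f)^2+\gamma^2\rho_0^4}\leq\frac{\pi}{2\kappa},
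\end{equation}
so that $\|R_l(\pm\eta)\|\leq e^{\pi\nu/2}$. By Eq.~(\ref{inter}), the bound (\ref{dyson}) still holds, with $\int a\,dt$ replaced by $e^{\pi\nu}\int dv$ and an overall factor $e^{\pi\nu/2}$. All transfer matrices are therefore bounded uniformly in $\zeta$. The splitting argument that led to Eq.~(\ref{main}) then gives $K_l-R_l(\theta)\to0$, where
\begin{align}
\theta&=\frac1\kappa\ln\frac{\kappa^2t_0^2+\zeta}{\zeta}+\frac2\kappa\ln\frac{2}{\omega t_0}\nonumber\\
&=\frac1\kappa\ln\frac{4\kappa^2}{\omega^2\zeta}+o(1).
\label{complex}
\end{align}

In the actual laminate, Eq.~(\ref{laminate}) gives $\epsilon_\rho\epsilon_\phi=-\sigma^2[1+O(\gamma)]$ and $F=F_\zeta-2i\gamma v/\sigma$. Since $|F|\geq2\kappa|v|$, we have $1/F=[1+O(\gamma)]/F_\zeta$ uniformly in the shell. The coefficients of the two systems thus differ by $O(\gamma\ln|\zeta|^{-1})$ in $L^1$. This tends to zero because $\gamma\leq|\zeta|/\rho_0^2$. By variation of constants and the uniform bound above, their transfer matrices differ by $o(1)$. Hence Eqs.~(\ref{amplitudes}) and (\ref{complex}) describe the laminate, however the loss is shared between its constituents.

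When $\gamma\rho_0^2\ll f$, the angle is nearly real and the lossless results apply. For the unsmoothed cones, $f=0$, we get $\mathrm{Im}\,\theta=\pi/2\kappa$ however small the loss is. Then $\chi_l=\chi_l'+i\pi\nu/2$, with
\begin{equation}
\chi_l'=\nu\ln\frac{4\kappa^2}{\gamma\omega^2\rho_0^2}+2\psi_l ,
\end{equation}
and, up to terms that vanish with $\gamma$,
\begin{align}
\mathcal{T}_l&=\frac{\sinh^2\pi\nu}{\sinh^2(3\pi\nu/2)+\sin^2\chi_l'},\\
\mathcal{R}_l&=\frac{\sinh^2(\pi\nu/2)+\sin^2\chi_l'}{\sinh^2(3\pi\nu/2)+\sin^2\chi_l'}.
\end{align}
Both oscillate periodically in $\ln\gamma$ and have no limit. For the absorbed fraction $\mathcal{A}_l=1-\mathcal{R}_l-\mathcal{T}_l$, we use the identity $\sinh^2(3b/2)-\sinh^2(b/2)=2\sinh^2b\cosh b$ and find that the oscillation cancels in the ratio to $\mathcal{T}_l$.

\emph{(vii) In the unsmoothed double cone, the absorption of each mode $l\geq1$ stays bounded away from zero as the loss vanishes, and}
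\begin{equation}
\lim_{\gamma\to0^+}\frac{\mathcal{A}_l}{\mathcal{T}_l}=2\cosh\frac{\pi l}{\kappa}-1 .
\label{ratio}
\end{equation}

Finite absorption at vanishing loss is well known for resonant layers in plasmas \cite{despres}. The particular feature of Eq.~(\ref{ratio}) is that it depends only on the mode and on the opening of the cones. It does not involve $\omega$, $\sigma$, $\rho_0$ or $\gamma_m/\gamma_d$.

\section{Conclusions}

We have extended the analogy between hyperbolic metamaterials and the Milne universe to the whole big crunch/big bang transition, and made it exact for Maxwell's equations. The possible transitions are governed by the spacetime area of the junction, which is the cross section of a layer in the medium. At zero area the rotating modes retain a single angle, and convergence of the zero mode requires more than one neck. A finite area can suppress all particle creation. An unbounded area gives every rule, and is necessary for that of Tolley and Turok. Smoothness and vanishing duration alone therefore select no matching rule.

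These results have a definite scope. They concern a free field on a prescribed homogeneous background, and convergence is mode by mode. The resolutions of Sec.~\ref{sec4} are tuned to one mass, that is, to one frequency, and we make no claim about the continuum of effective masses that arises with additional noncompact dimensions. Those with $V>0$ use brief bulges in which the scale factor becomes large. On the optical side we have assumed a local effective medium, so the period of the laminate must be taken to zero before the neck or the loss. Corrections due to a finite period remain to be studied. The ratio (\ref{ratio}), which needs no tuned junction, appears to be the most accessible test of the model.

\end{document}
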